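# Exact finite-depth scaling exponents of parameterized quantum evolutions at criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Layered Hamiltonian evolutions approximate a critical ground state only up to a length $\xi_D$ set by their depth $D$. A recent numerical study of eight ansätze for the critical Ising chain fitted $\xi_D\propto D^\kappa$, with $\kappa$ between about 1 and 3. We determine the asymptotic exponent of all eight rigorously. It is controlled by the pairing amplitude available near the gap-closing momentum: an amplitude of order $k^s$ gives $\kappa=1/s$. With bounded angles, the four nearest-neighbor ansätze have $\kappa=1$, whether their layers are separable or combined. The four long-range ansätze reach $\xi_D\ge e^{c\sqrt D}$, so no algebraic law describes them. An explicit circuit with exponential couplings attains $\xi_D\ge e^{(\pi-o(1))\sqrt D}$. Power-law couplings $r^{-\alpha}$ restricted to $\alpha\ge\alpha_0$, with $1<\alpha_0<2$, have exactly $\kappa=1/(\alpha_0-1)$. With unbounded angles, three of the four nearest-neighbor ansätze also become superpolynomial.

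## I. Introduction

A critical ground state is correlated on every length scale, and a variational state with finite resources reproduces only some of those scales. For matrix product states, the growth of the reproduced range with bond dimension is described by finite-entanglement scaling [1,2]. The corresponding question for layered evolutions decides which interactions are worth building into a quantum simulator.

Numerical studies indicate that long-range generators reduce the required depth [3–5]. Schneider, Tabares, González-Tudela and Tagliacozzo [6] quantified this through the law $\xi_D\propto D^\kappa$, fitted for eight ansätze targeting the critical transverse-field Ising model (TFIM). Within their depth window, exponential couplings gave $\kappa\simeq2$–$3$, power laws stayed near the nearest-neighbor values, and combined layers mostly beat separable ones. They left open both the asymptotic exponents and a theory relating $\kappa$ to the generators.

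The sharpest earlier results concern the alternating nearest-neighbor circuit. Dreyer, Bejan and Granet found numerically that its optimal energy-density error is asymptotic to $\pi/(12D^2)$ [7]. This circuit realizes quantum signal processing (QSP) [8], a fact recently used to solve its optimization for the classical ring [9,10] and to prove exact ground-state preparation in $L/2$ layers on $L$ sites [11]. These results do not determine $\kappa$ for long-range or combined layers.

In this work, we obtain the exponent of every ansatz in Ref. [6]. Our main tool is an amplification theorem: a circuit that tilts all low-momentum pseudospins toward one side, by however small and uneven an amount, can be converted into a circuit for the critical state. Together with a matching obstruction, this reduces the computation of $\kappa$ to an estimate of the pairing amplitude.

The outcome differs qualitatively from the fits. Each of the eight ansätze has $\kappa=1$ or $\kappa=\infty$. Every intermediate value occurs once the power-law decay is constrained. At bounded angles, the organization of the layers has no effect on $\kappa$.

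Section II defines the exponents. Section III proves the general bounds, Section IV applies them, and Section V discusses what remains open. Technical proofs are in the appendices.

## II. Scaling framework in the thermodynamic limit

We first reduce the problem to rotations of one unit vector per momentum, and then define $\kappa$. Throughout, $c$ and $C$ are positive constants that may change between lines, and $\asymp$ means equality up to such constants.

### A. Pseudospin perspective on the target Hamiltonian

The target is $H=-\sum_n\sigma^x_n\sigma^x_{n+1}-\sum_n\sigma^z_n$ on an open chain of $L$ sites. The initial state is $|{\uparrow}\cdots{\uparrow}\rangle$, the vacuum of the Jordan–Wigner fermions. Define

$$g_{nm}=(c_n^\dagger-c_n)(c_m^\dagger+c_m),\qquad G_r=\sum_n g_{n,n+r}.$$

The field generator is $G_z=-G_0$, the Ising generator is $G_{xx}=G_1$, and $H=G_0-G_1$. A *gate* is a unitary $\exp(-i\sum_rt_rG_r)$ with real, absolutely summable $t_r$.

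We take $L\to\infty$ at fixed parameters, which is the finite-depth regime $L\gg\xi_D$ of Ref. [6]. The single-particle matrices of the open chain are uniformly bounded truncations of those of the infinite chain, so they and their exponentials converge strongly. Bulk correlators and the energy per site therefore converge to their infinite-chain values.

For $0<k<\pi$, the empty and doubly occupied states of the modes $\pm k$ form a pseudospin $\boldsymbol\tau$. With a suitable choice of phases, $G_r$ acts on it as $-2\,\mathbf e_r\cdot\boldsymbol\tau$, where $\mathbf e_r=(\sin kr,0,\cos kr)$. The initial Bloch vector is $\mathbf e_0=\hat z$.

Let $R(\mathbf h)$ be the rotation by the angle $|\mathbf h|$ about $\mathbf h$, and write $R_y(\gamma)=R(\gamma\hat y)$ and $R_z(\gamma)=R(\gamma\hat z)$. A gate acts as $R(\mathbf h)$, with

$$\mathbf h=-4\sum_rt_r\mathbf e_r,\qquad \Delta(k):=-h_x=4\sum_rt_r\sin kr. \tag{1}$$

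We call $\Delta$ the *pairing amplitude* of the gate.

A circuit thus prepares a field of unit vectors $\mathbf n(k)$. Since $\mathbf e_0-\mathbf e_1=2\sin(k/2)\,\mathbf n_*$, the ground state is

$$\mathbf n_*(k)=R_y(\phi_*)\hat z,\qquad \phi_*=\frac{k-\pi}{2}.$$

The energy error per site is

$$\varepsilon=\frac1\pi\int_0^\pi\sin\frac k2\;|\mathbf n-\mathbf n_*|^2\,dk. \tag{2}$$

### B. Defining the scaling exponent from observables

We use the spin correlator $C_{xx}(r)=\langle\sigma^x_0\sigma^x_r\rangle$ and the fermion correlator

$$F(r)=\langle g_{0r}\rangle=-\frac1\pi\int_0^\pi\mathbf e_r\cdot\mathbf n\,dk,\qquad F_*(r)=\frac1{\pi(r-\frac12)}. \tag{3}$$

A star denotes the ground-state value.

Reference [6] introduces $\xi_D$ as the range over which critical correlations are reproduced, and estimates it from an exponential envelope. We formalize that range without assuming an envelope. Let $\xi$ be the largest $\ell$ such that $C_{xx}(r)$ and $F(r)$ both have relative error at most $1/2$ for $1\le|r|\le\ell$.

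For a given ansatz, let $\varepsilon_D$ be the infimum of $\varepsilon$ and $\xi_D$ the supremum of $\xi$ over circuits of depth $D$. Set

$$\kappa_E=\lim_{D\to\infty}\frac{\ln(1/\varepsilon_D)}{2\ln D},\qquad \kappa_C=\lim_{D\to\infty}\frac{\ln\xi_D}{\ln D}.$$

We write $\kappa$ when both limits exist in $[0,\infty]$ and agree. The following bound, proved in Appendix A, converts energy estimates into correlation estimates.

**Proposition 1.** *For all sufficiently small $\epsilon>0$, every circuit state with $\varepsilon\le\epsilon$ has $\xi\ge c\,\epsilon^{-1/2}\ln^{-3/2}(1/\epsilon)$.*

## III. Parameterized quantum evolutions and the pairing amplitude

An ansatz is a set of allowed layers, each a product of a bounded number of gates. We assume that every gate occurring in a layer is itself a layer, as are its inverse and all field gates $R_z(\gamma)$. A rotation about $\mathbf e_1$ is called an *Ising gate*.

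### A. The unresolved infrared window

For a gate, the rotation formula gives

$$|R(\mathbf h)\hat z-\hat z|\le|\Delta|,\qquad \hat y\cdot R(\mathbf h)\hat z=\Delta\,\frac{\sin|\mathbf h|}{|\mathbf h|}. \tag{4}$$

For arbitrary rotations, the triangle inequality gives

$$|O_J\cdots O_0\hat z-\hat z|\le\sum_j|O_j\hat z-\hat z|. \tag{5}$$

These inequalities force an unresolved momentum window of the kind observed in Ref. [6].

**Proposition 2.** *Suppose that all gates satisfy $|\Delta(k)|\le Ck^s$, with $0<s\le1$. Then $\varepsilon_D\ge cD^{-2/s}$ and $\xi_D\le CD^{1/s}$.*

*Proof.* Equations (4) and (5) give $|\mathbf n-\hat z|\le CDk^s$, whereas $|\mathbf n_*-\hat z|\ge1$ for $k\le1$. Hence $|\mathbf n-\mathbf n_*|\ge1/2$ for $k\le cD^{-1/s}$, and Eq. (2) gives the energy bound.

Now suppose $\xi\ge\ell$ with $\ell$ large. By Eq. (3), $F(r)-F(-r)\ge1/(\pi r)$ for $1\le r\le\ell$. Fix a nonzero smooth function $\chi\ge0$ supported in $(0,1)$. Summation by parts gives $|\sum_r\chi(r/\ell)\sin kr|\le C\ell(1+\ell k)^{-3}$. Therefore

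$$c\le\sum_r\chi(r/\ell)\,[F(r)-F(-r)]\le C\int_0^\pi\frac{\ell\,|n_x|\,dk}{(1+\ell k)^3}\le CD\ell^{-s}.\qquad\square$$

### B. Amplifying a weak tilt

The converse uses two ingredients. The first is a geometric form of QSP, proved in Appendix B.

**Lemma 1.** *Let $\phi$ be odd, $2\pi$-periodic and piecewise affine, with slopes in $[-1,1]$ and finitely many breakpoints per period. Let $d(\vartheta)$ be the distance from $\vartheta$ to the breakpoints. For integers $p,M\ge1$ there is a product of $O(pM)$ rotations about two axes $\mathbf a,\mathbf b$, with angles depending only on $\phi,p,M$, that has the following property. Whenever $\mathbf b=R(\vartheta\hat{\mathbf c})\mathbf a$, with $\mathbf a,\hat{\mathbf c}$ orthonormal and $\vartheta\in[0,\pi]$, the product differs from $R(\phi(\vartheta)\hat{\mathbf c})$ in norm by at most $4\,[2/(Md(\vartheta))]^p$.*

The second ingredient joins circuits that work in different momentum ranges. With $Z=R_z(\pi)$, define

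$$U(A,B,W)=AWA^{-1}BW^{-1}ZB^{-1}Z. \tag{6}$$

Because $ZR_y(-\psi)Z=R_y(\psi)$, direct substitution gives $U=R_y(2\psi)$ in each of three cases:

- $W=Z$ and $A=R_y(\psi)$, with $B$ arbitrary;
- $A=B=R_y(\psi)$, with $W$ arbitrary;
- $W=1$ and $B=R_y(\psi)$, with $A$ arbitrary.

If these conditions hold only approximately, the errors of the factors add, since all factors are rotations.

**Theorem 1 (amplification).** *Let $V$ be a circuit of depth $m\ge1$ and put $\mathbf a(k)=V\hat z$. For integers $p,q,M\ge1$ there is a circuit made of $O(mpM+q)$ layers and $O(q)$ Ising gates such that*

$$|\mathbf n-\mathbf n_*|\le\begin{cases}C2^{-q}+C(Ma_y)^{-p},&k\le1\text{ and }a_y(k)>0,\\ C2^{-q},&k\ge1.\end{cases} \tag{7}$$

*The constant $C$ is absolute.*

As in fixed-point amplitude amplification [12], the size of the tilt $a_y$ need not be known. The other components of $\mathbf a$ are arbitrary.

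*Proof.* We first produce rotations about $\hat y$. A rotation about $\mathbf a$ is $VR_z(\gamma)V^{-1}$ and costs $O(m)$ layers. Let $\bar V$ be obtained by inverting each gate of $V$ while keeping their order. All gate axes lie in the $xz$ plane, so $\bar V=R_y(\pi)VR_y(\pi)^{-1}$. Thus $\bar V\hat z=-\mathbf b$, where $\mathbf b=R_y(\pi)\mathbf a$, and rotations about $\mathbf b$ also cost $O(m)$ layers.

When $a_y>0$, the midpoint of the shorter arc from $\mathbf a$ to $\mathbf b$ is exactly $\hat y$. The arc has length $\vartheta=2\arccos a_y\le\pi-2a_y$. Apply Lemma 1 with $\phi(\vartheta)=\vartheta/2$ on $(-\pi,\pi)$. It gives a circuit $\Xi$ of depth $O(mpM)$ with $|\Xi V\hat z-\hat y|\le4(Ma_y)^{-p}$. Consequently

$$Y=\Xi V\,R_z(-\pi/4)\,(\Xi V)^{-1}$$

equals $R_y(-\pi/4)$ up to an error $C(Ma_y)^{-p}$.

Next apply Lemma 1 to the axes $\mathbf e_0$ and $\mathbf e_1=R_y(k)\mathbf e_0$, with $(p,M)$ replaced by $(q,16)$. Using odd periodic extensions of the phases below, we obtain three circuits of $O(q)$ field and Ising gates, each accurate to $4\cdot2^{-q}$:

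- $A_0\approx R_y(k/4)$ for $k\le1$, with a breakpoint at $\pi$;
- $B\approx R_y((k-\pi)/4)$ for $k\ge1/2$, with a breakpoint at $0$;
- $E\approx R_y(-k)$ for $k\le1/2$ and $E\approx R_y(\pi-k)$ for $k\ge1$, with breakpoints at $\pm3/4$.

Up to this error, $E$ sends $\mathbf e_1$ to $\hat z$ for $k\le1/2$ and to $-\hat z$ for $k\ge1$. Hence

$$W=E\,R(\tfrac\pi2\mathbf e_1)\,E^{-1}R_z(\pi/2)$$

approximates $Z$ in the first range and $1$ in the second.

Put $A=YA_0$. Then $A\approx R_y(\phi_*/2)$ for $k\le1$, and $B\approx R_y(\phi_*/2)$ for $k\ge1/2$. The three cases of Eq. (6) cover $k\le1/2$, $1/2\le k\le1$ and $k\ge1$, respectively. So $U(A,B,W)$ approximates $R_y(\phi_*)$ with the errors in Eq. (7). $\square$

**Corollary 1.** *Assume the hypothesis of Proposition 2, and that Ising gates are layers. Suppose also that some gate has $|\mathbf h|\le1$ and $\Delta(k)\ge ck^s$ on $(0,1]$. Then*

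$$\varepsilon_D\asymp D^{-2/s},\qquad \kappa=1/s.$$

*Proof.* Take that gate as $V$, so that $a_y\ge ck^s$ by Eq. (4). Choose $p=\lceil2/s\rceil$ and $q=\lceil s^{-1}\log_2M\rceil$. The depth is $O(M)$, and

$$\varepsilon\le C4^{-q}+C\int_0^1k\min\{1,(Mk^s)^{-2p}\}\,dk\le CM^{-2/s}.$$

Propositions 1 and 2 give the rest. $\square$

The same propositions show that every depth-$D$ state with $\varepsilon\le C\varepsilon_D$ has $\xi=D^{1/s+o(1)}$. Minimizing the energy therefore yields the optimal correlation exponent.

**Corollary 2.** *If a circuit of depth $m$ has $a_y\ge\eta>0$ on $[2^{-J},1]$, then $O(mJ/\eta)$ layers and $O(J)$ Ising gates achieve $\varepsilon\le C4^{-J}$.*

*Proof.* Take $M=\lceil2/\eta\rceil$ and $p=q=J$ in Theorem 1. The momenta $k<2^{-J}$ contribute $O(4^{-J})$ to Eq. (2). $\square$

## IV. Application to the Ising ansätze

### A. Variational ansätze

Reference [6] considers four generator sets:

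- **TFIM:** $G_z$ and $G_{xx}$.
- **Kitaev:** $G_z$, $G_{\rm hop}=(G_1+G_{-1})/2$ and $G_{\rm pair}=(G_1-G_{-1})/2$.
- **EXP:** $G_z$ and $G^{(\lambda)}=\sum_{r\ge1}\lambda^{r-1}G_r$, where we take $0\le\lambda<1$.
- **POW:** $G_z$ and $G^{(\alpha)}=\sum_{r\ge1}r^{-\alpha}G_r$, where we take $\alpha>1$.

Each generator is multiplied by an angle. A separable layer, as in the Hamiltonian variational ansatz (HVA), exponentiates these terms one after another. A combined layer exponentiates their sum. The angles and the range parameter $\lambda$ or $\alpha$ are chosen independently in each layer.

We call the angles *bounded* if they lie in $[-\Theta,\Theta]$ for a fixed $\Theta\ge\pi/4$, and *free* if they are unrestricted. The optimized angles reported in Ref. [6] do not grow with depth.

### B. Exact results

**Theorem 2.** *With bounded angles:*

*(i) The four TFIM and Kitaev ansätze have $\varepsilon_D\asymp D^{-2}$ and $\kappa=1$.*

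*(ii) Restrict either POW ansatz to $\alpha\ge\alpha_0$. If $1<\alpha_0<2$, then $\varepsilon_D\asymp D^{-2/(\alpha_0-1)}$ and $\kappa=1/(\alpha_0-1)$. If $\alpha_0\ge2$, then $\kappa=1$.*

*(iii) Both EXP ansätze and both unrestricted POW ansätze have $\varepsilon_D\le Ce^{-c\sqrt D}$. Hence $\xi_D\ge e^{c\sqrt D}$ for large $D$, and $\kappa=\infty$.*

*(iv) The combined EXP ansatz has $\varepsilon_D\le CD^{5/2}e^{-2\pi\sqrt D}$. Hence $\xi_D\ge e^{(\pi-o(1))\sqrt D}$.*

*With free angles:*

*(v) The TFIM HVA still has $\kappa=1$, and the other seven ansätze have $\kappa=\infty$. The combined TFIM and Kitaev ansätze satisfy $\varepsilon_D\le Ce^{-c\sqrt D}$.*

We prove (i)–(iii) here, (iv) in Appendix C and (v) in Appendix D. All lower bounds on $\xi_D$ follow from the energy bounds through Proposition 1.

*a. Availability of Ising gates.* An Ising gate is a single layer in both TFIM ansätze, in the combined Kitaev ansatz, and in both EXP ansätze at $\lambda=0$. For POW it is the limit of a single layer as $\alpha\to\infty$, uniformly in $k$, so allowing it does not change $\varepsilon_D$. For the Kitaev HVA we use $G_{xx}=G_{\rm hop}+G_{\rm pair}$. For each fixed $\nu$, Suzuki's product formula of order $2\nu$ [13] realizes an Ising gate with $O(N)$ layers of small angles and error $O(N^{-2\nu})$, uniformly in $k$.

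*b. Nearest-neighbor generators.* Bounded angles give $|\Delta|\le Ck$. The gates $e^{-iG_{xx}/4}$ and $e^{-iG_{\rm pair}/4}$ both have $|\mathbf h|\le1$ and $\Delta=\sin k$. Corollary 1 therefore applies with $s=1$.

For the Kitaev HVA, replace each of the $O(\ln M)$ Ising gates in that construction by the product formula with $\nu=1$ and $N=\lceil M^{2/3}\rceil$. This adds $o(M)$ layers and an error $o(1/M)$ to $\mathbf n$. This proves (i).

*c. Power-law generators.* Let $b_\alpha(k)=\sum_{r\ge1}r^{-\alpha}\sin kr$. For $\alpha\ge\alpha_0$ and $1<\alpha_0<2$,

$$|b_\alpha(k)|\le\sum_{r\ge1}r^{-\alpha_0}\min(1,kr)\le Ck^{\alpha_0-1}.$$

Conversely, writing $r^{-\alpha}$ as a Laplace integral gives

$$b_\alpha(k)=\frac1{\Gamma(\alpha)}\int_0^\infty\frac{t^{\alpha-1}\sin k}{2(\cosh t-\cos k)}\,dt\ge ck^{\alpha-1}. \tag{8}$$

The inequality keeps only $t\in[k,2k]$. It holds with an absolute constant for $0<k\le1$ and $1<\alpha\le2$.

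The gate $\exp[-iG^{(\alpha)}/(4\zeta(\alpha))]$ has $|\mathbf h|\le1$ and $\Delta=b_\alpha/\zeta(\alpha)$. Using it with $\alpha=\alpha_0$ in Corollary 1 proves (ii) for $\alpha_0<2$. For $\alpha_0\ge2$, Proposition 2 applies with every $s<1$, while the TFIM circuits remain available. Hence $\kappa=1$.

When $\alpha$ is unrestricted, take $\alpha=1+1/J$. Then $\zeta(\alpha)\le J+1$, and $k^{\alpha-1}\ge1/2$ on $[2^{-J},1]$. By Eqs. (4) and (8), a single gate gives $a_y\ge c/J$ on this whole interval. Corollary 2 yields $\varepsilon\le C4^{-J}$ at depth $O(J^2)$, which is (iii) for POW.

*d. Exponential generators.* Here we use one gate per octave of momentum. This makes precise the suggestion in Ref. [6] that independently tunable decay lengths explain the performance of these ansätze. Put $u_j=2^jk$ and $\rho_j=\min(u_j,1/u_j)$, so that $\sum_j\rho_j\le4$.

**Lemma 2.** *Suppose that rotations $O_0,\dots,O_J$ satisfy*

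$$\|O_j-1\|\le C\theta\min(1,1/u_j),\qquad |O_j\hat z-\hat z|\le C\theta\rho_j. \tag{9}$$

*Then $O_J\cdots O_0\hat z=\hat z+\sum_j(O_j\hat z-\hat z)+O(\theta^2)$, uniformly in $J$ and $k$.*

*Proof.* Let $\mathbf a_j=O_j\cdots O_0\hat z$ and $\mathbf a_{-1}=\hat z$. The remainder is exactly $\sum_j(O_j-1)(\mathbf a_{j-1}-\hat z)$. By Eq. (5), $|\mathbf a_{j-1}-\hat z|\le C\theta\min(u_j,1)$. The $j$th term is therefore at most $C\theta^2\rho_j$. $\square$

Let $O_j$ be the gate $\exp[-i\theta(1-\lambda_j)G^{(\lambda_j)}/4]$, with $\lambda_j=1-2^{-j}$ and $0<\theta\le1$. For $k\le1$ we have $|1-\lambda_je^{ik}|^2\asymp4^{-j}+k^2$. Summing the geometric series in Eq. (1) gives $|\mathbf h_j|\le\theta$ and

$$|\mathbf h_j|=\frac{\theta(1-\lambda_j)}{|1-\lambda_je^{ik}|}\asymp\theta\min(1,1/u_j),\qquad \Delta_j=\frac{\theta(1-\lambda_j)\sin k}{|1-\lambda_je^{ik}|^2}\asymp\theta\rho_j.$$

Equation (4) and Lemma 2 now give $a_y\ge c\theta\sum_j\rho_j-C\theta^2$.

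For $k\in[2^{-J},1]$, some $u_j$ lies in $[1,2]$. A sufficiently small fixed $\theta$ therefore gives $a_y\ge c$ on this interval, at depth $J+1$. Corollary 2 again yields $\varepsilon\le C4^{-J}$ at depth $O(J^2)$. This completes the proof of (iii). $\square$

### C. Comparison across variational ansätze

| Ansatz | Fitted $\kappa_C$, $\kappa_E$ [6] | $\kappa$, bounded angles | $\kappa$, free angles |
|---|---|---|---|
| TFIM HVA | 1.03, 1.06 | 1 | 1 |
| TFIM combined | 1.19, 1.41 | 1 | $\infty$ |
| Kitaev HVA | 1.04, 1.23 | 1 | $\infty$ |
| Kitaev combined | 1.48, 1.21 | 1 | $\infty$ |
| EXP HVA | 2.08, 2.62 | $\infty$ | $\infty$ |
| EXP combined | 3.07, 3.26 | $\infty$ | $\infty$ |
| POW HVA | 1.05, 1.02 | $\infty$ | $\infty$ |
| POW combined | 1.56, 1.65 | $\infty$ | $\infty$ |

**Table I.** Finite-window fits and the asymptotic exponents of Theorem 2.

The fits were presented as estimates within a limited depth window, and Table I shows that their two main trends do not carry over to the asymptotic exponent. Tunable power laws are superpolynomial, just as exponential kernels are. At bounded angles, combined and separable layers share the same $\kappa$.

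Parts (i) and (ii) also bear on the energy fitting form $D^{-2\kappa}(\kappa\ln D+Q)$ of Ref. [6]. For the nearest-neighbor ansätze, and for $1<\alpha_0<2$, the optimal error has no logarithmic factor.

The function $e^{\pi\sqrt D}$ of part (iv) has slope $\frac\pi2\sqrt D$ on a log–log plot. This runs from $2.2$ to $3.5$ over the depths $2\le D\le5$ of the combined EXP energy fit. The agreement with the fitted value is only suggestive, since prefactors matter at such depths.

The speedup in (iii) and (iv) does not rely on large energy scales. In those circuits, $\sum_r|t_r|$ is bounded uniformly over all gates, so the total evolution time at bounded coupling per site is $O(D)$.

Under this normalization the error cannot decay faster than exponentially. The Poisson integral gives $\int_0^1|\Delta|\,dk/k\le C$ for every normalized EXP gate. The same holds for POW, because a normalized power law is a convex combination of normalized exponentials. Equations (4) and (5) then give $\int_0^1|\mathbf n-\hat z|\,dk/k\le C_0D$ for some constant $C_0$. With $k_0=e^{-C_0D-1}$, the Cauchy–Schwarz inequality yields

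$$1\le\int_{k_0}^1|\mathbf n-\mathbf n_*|\,\frac{dk}k\le\frac{C\sqrt\varepsilon}{k_0}.$$

The four normalized long-range ansätze therefore obey

$$ce^{-CD}\le\varepsilon_D\le Ce^{-c\sqrt D}. \tag{10}$$

## V. Conclusions and outlook

We have determined the finite-depth exponent of the eight ansätze of Ref. [6] and shown that its energy and correlation definitions agree. The exponent is set by how strongly a layer can pair modes near the gap-closing point. A pairing amplitude of order $k^s$ gives $\kappa=1/s$. A tunable range removes this limit, and the correlation length then grows at least as a stretched exponential.

Several questions remain. We have not closed the gap between $\sqrt D$ and $D$ in Eq. (10), so we do not know whether exponential or power-law kernels are ultimately faster. The results describe the best circuits in each ansatz and do not show that a local optimizer finds them. The constants in Theorem 1 have not been optimized. Finally, the proofs use free fermions, and an analogue of the amplification theorem for interacting critical points is open.

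## Appendix A: Correlation functions from the energy error

This appendix proves Proposition 1. Splitting the integral at $k=\sqrt\epsilon$ and applying Cauchy–Schwarz with Eq. (2) gives

$$I:=\int_0^\pi|\mathbf n-\mathbf n_*|\,dk\le C\sqrt{\epsilon\ln(1/\epsilon)}.$$

By Eq. (3), the relative error of $F(r)$ is at most $C|r|I$.

For the spin correlator, $\sigma_0^x\sigma_r^x=g_{01}g_{12}\cdots g_{r-1,r}$. Wick's theorem gives $C_{xx}(r)=\operatorname{Pf}\Gamma$, where $\Gamma$ is the $2r\times2r$ antisymmetric matrix of contractions. The difference $\Gamma-\Gamma_*$ is an integral over $k$ of matrices of rank at most four, with entries $O(|\mathbf n-\mathbf n_*|)$. Its trace norm is therefore at most $CrI$.

After reordering, $\Gamma_*$ has zero diagonal blocks. Up to sign and transposition, its off-diagonal blocks are

$$T_{jl}=\frac1{\pi(j-l+\frac12)},\qquad1\le j,l\le r.$$

We need $\|T^{-1}\|\le C\ln(2r)$. This Cauchy–Toeplitz matrix was studied in Ref. [14], and we include a short proof of the bound.

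Put $j'=r+1-j$ and $P^\pm_j=\prod_{i=1}^{j-1}(1\pm\frac1{2i})\le Cj^{\pm1/2}$. The inversion formula for Cauchy matrices gives

$$|(T^{-1})_{lj}|=\frac\pi4\,\frac{P^+_jP^-_{j'}P^-_lP^+_{l'}}{|j-l+\frac12|}\le\frac{C}{1+|j-l|}\sqrt{\frac{j\,l'}{j'\,l}}.$$

Since $j\le l+1+|j-l|$,

$$\sum_l\frac1{l(1+|j-l|)}\le\frac1j\sum_l\Big(\frac1l+\frac1{1+|j-l|}\Big)\le\frac{C\ln(2r)}j.$$

With weights $w_j=(jj')^{-1/2}$, it follows that $\sum_l|(T^{-1})_{lj}|\,w_l\le C\ln(2r)\,w_j$. The same estimate in primed indices gives $\sum_j|(T^{-1})_{lj}|\,w_j\le C\ln(2r)\,w_l$. Schur's test proves the bound on $\|T^{-1}\|$.

Thus $X=\Gamma_*^{-1}(\Gamma-\Gamma_*)$ has trace norm $\|X\|_1\le CrI\ln(2r)$. This is at most $1/10$ for $r\le c\,\epsilon^{-1/2}\ln^{-3/2}(1/\epsilon)$.

For $t\in[0,1]$, the ratio $\operatorname{Pf}[\Gamma_*+t(\Gamma-\Gamma_*)]/\operatorname{Pf}\Gamma_*$ is continuous and starts at $1$. Its square is $\det(1+tX)$, which stays within $e^{1/10}-1$ of $1$. The ratio at $t=1$ is therefore within $1/2$ of $1$. $\square$

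## Appendix B: Rotations by a piecewise affine angle

This appendix proves Lemma 1. We use the following form of the QSP theorem [15,16].

*Let $f(\vartheta)=\sum_{|n|\le N}f_ne^{in\vartheta}$ have real coefficients and satisfy $|f|\le1$. Then there are phases $\varphi_j$ such that*

$$\mathcal U=e^{i\varphi_0\tau^z}\prod_{j=1}^{2N}\big(e^{i\vartheta\tau^x/2}e^{i\varphi_j\tau^z}\big)$$

*obeys $\langle+|\mathcal U|+\rangle=f(\vartheta)$ for $\vartheta\in[0,\pi]$, where $\tau^x|+\rangle=|+\rangle$.*

In the notation of Ref. [16], $x=\cos(\vartheta/2)$ and $f=\operatorname{Re}P+i\sqrt{1-x^2}\operatorname{Re}Q$.

Choose coordinates with $\mathbf a=\hat z$ and $\hat{\mathbf c}=-\hat x$. Then $S=e^{i\vartheta\tau^x/2}$ represents $R(\vartheta\hat{\mathbf c})$, and $Se^{i\varphi\tau^z}S^{-1}$ represents a rotation about $\mathbf b$. Replacing every second $S$ in $\mathcal U$ by the equal matrix $\tau^zS^{-1}\tau^z$ writes $\mathcal U$ as a product of $2N+1$ rotations about $\mathbf a$ and $\mathbf b$, with fixed angles.

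It remains to choose $f$. Let $K$ be the probability density on $\mathbb R$ proportional to $[\sin(My)/(My)]^{4p}$. Its Fourier transform $\hat K$ is supported in $[-4pM,4pM]$. For $Md\ge1$, its mass outside $[-d,d]$ is at most

$$\frac{(Md)^{1-4p}}{(\sin1)^{4p}}\le\delta:=\Big(\frac2{Md}\Big)^{2p}.$$

For $Md<1$ the lemma is trivial. Define

$$f(\vartheta)=\int_{\mathbb R}e^{\frac i2[\phi(y)+\phi'(y)(\vartheta-y)]}\,K(\vartheta-y)\,dy,$$

where $\phi'$ is the slope, defined away from the breakpoints. This function is $2\pi$-periodic, bounded by $1$, and satisfies $f(-\vartheta)=\overline{f(\vartheta)}$. Its Fourier coefficients are therefore real. They equal

$$f_n=\frac1{2\pi}\int_0^{2\pi}e^{i\phi(y)/2-iny}\,\hat K\big(n-\tfrac12\phi'(y)\big)\,dy,$$

and vanish for $|n|>4pM+1$. The QSP theorem thus applies with $N=4pM+1$.

For $|y-\vartheta|<d(\vartheta)$, the exponential in the definition of $f$ equals $e^{i\phi(\vartheta)/2}$. Hence $\operatorname{Re}(e^{-i\phi/2}f)\ge1-2\delta$. Since both matrices lie in $SU(2)$,

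$$\|\mathcal U-e^{i\phi\tau^x/2}\|^2=2-2\operatorname{Re}(e^{-i\phi/2}f)\le4\delta.$$

Passing to rotations at most doubles the distance, which gives the error $4\sqrt\delta$. $\square$

## Appendix C: An explicit circuit with exponential generators

This appendix proves Theorem 2(iv). We reduce it to rational approximation, where root-exponential rates go back to Newman [17]. The approximant is of the rational Galerkin type used for Markov functions [18]. Rational approximation also underlies Gaussian matrix product states for critical fermions [19].

### 1. Layers as reflections

Put $z=e^{ik}$ and identify a vector in the $xz$ plane with $w=n_z+in_x$, so that $\mathbf e_r$ becomes $z^r$. Consider the combined layer

$$\exp\Big[-\frac{i\pi}4\big((1-\lambda^2)G^{(\lambda)}+\lambda G_z\big)\Big]. \tag{C1}$$

By Eq. (1), its rotation vector is $-\pi\beta_\lambda$, where

$$\beta_\lambda=\frac{z-\lambda}{1-\lambda z}=z\,e^{-2i\arg(1-\lambda z)}.$$

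Because $|\beta_\lambda|=1$, the layer is a half turn at every momentum and acts as $w\mapsto\beta_\lambda^2\bar w$. A layer $\lambda$ followed by a layer $\lambda'$ multiplies $w$ by $(\beta_{\lambda'}/\beta_\lambda)^2$.

Let $v=1-z$, so that $\operatorname{Re}v\ge0$ and the target is $w_*=e^{i\arg v}$. Take any nonzero function

$$\mathcal R(v)=\sum_{j=1}^n\frac{\gamma_j^2}{v+s_j},\qquad s_j>0,\quad\gamma_j\in\mathbb R. \tag{C2}$$

Its zeros $-s'_j$ interlace its poles, and there is one zero fewer than there are poles. Set $\lambda_j=1/(1+s_j)$ and $\lambda'_j=1/(1+s'_j)$, with $\lambda'=0$ for the missing zero. Since $1-\lambda_jz=\lambda_j(v+s_j)$, at most $2n$ layers of the form (C1) prepare $w=e^{-4i\arg\mathcal R}$. Therefore

$$|w-w_*|\le8\,|v^{1/4}\mathcal R(v)-1|. \tag{C3}$$

### 2. Rational approximation

We have $v^{-1/4}=\int_0^\infty d\mu(t)/(t+v)$, with $d\mu=t^{-1/4}dt/(\sqrt2\pi)$. Choose distinct $v_1,\dots,v_n>0$, and let $\mathcal V$ be the complex span of the functions $1/(t+v_j)$. Take a real basis $\psi_j$ of $\mathcal V$ with

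$$\int\psi_i\psi_j\,d\mu=\delta_{ij},\qquad\int t\,\psi_i\psi_j\,d\mu=s_j\delta_{ij},$$

and put $\gamma_j=\int\psi_j\,d\mu$. This $n\times n$ eigenvalue problem defines $\mathcal R$ in Eq. (C2), and hence all circuit parameters.

Fix $v$ and set $\psi=1/(t+v)$ and $e=\psi-\sum_j\gamma_j\psi_j/(v+s_j)$. Introduce

$$Q(f,g)=\int(t+v)fg\,d\mu,\qquad\|f\|^2=\int(t+|v|)|f|^2\,d\mu.$$

Then $Q(e,\cdot)$ vanishes on $\mathcal V$, and $Q(e,e)=Q(e,\psi)=v^{-1/4}-\mathcal R(v)$. Since $\operatorname{Re}v\ge0$, every $f\in\mathcal V$ satisfies

$$\|e\|^2\le\sqrt2\,|Q(e,\bar e)|=\sqrt2\,|Q(e,\overline{\psi-f})|\le\sqrt2\,\|e\|\,\|\psi-f\|.$$

Hence $|v^{-1/4}-\mathcal R|\le2\|\psi-f\|^2$.

To choose $f$, define

$$\mathcal B(\zeta)=\prod_{j=1}^n\frac{\sqrt{v_j}-\zeta}{\sqrt{v_j}+\zeta},\qquad\varrho(-\zeta^2)=\tfrac12\big[\mathcal B(\zeta)+\mathcal B(\zeta)^{-1}\big].$$

The function $\varrho(t)$ is a polynomial of degree $n$ divided by $\prod_j(t+v_j)$, and $|\varrho(t)|\le1$ for $t\ge0$. Thus $f=\psi\,[1-\varrho(t)/\varrho(-v)]$ lies in $\mathcal V$ whenever $\varrho(-v)\ne0$. Using $\|\psi\|^2\le2|v|^{-1/4}$, we obtain $|v^{1/4}\mathcal R-1|\le4|\varrho(-v)|^{-2}$.

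If $|\mathcal B(\sqrt v)|\le1/2$, then $|\varrho(-v)|\ge3/(8|\mathcal B(\sqrt v)|)$, and Eq. (C3) gives

$$|w-w_*|\le C\,|\mathcal B(\sqrt v)|^2. \tag{C4}$$

If $|\mathcal B(\sqrt v)|>1/2$, this inequality holds trivially.

### 3. Choice of length scales

Since $|\arg\sqrt v|\le\pi/4$,

$$-\ln|\mathcal B(\sqrt v)|^2\ge\sum_j\mathcal K(\ln|v|-\ln v_j),\qquad\mathcal K(y)=\ln\frac{\cosh(y/2)+\cos(\pi/4)}{\cosh(y/2)-\cos(\pi/4)}.$$

The function $\mathcal K$ is positive, even, unimodal and at most $Ce^{-|y|/2}$. Its integral is $\pi^2$. To see this, replace $\pi/4$ by a variable angle: the integral vanishes at the angle $\pi/2$ and has constant derivative $-4\pi$.

Choose $y_j=\pi\sqrt{2j}$, $\Lambda=y_n-\ln n$ and $v_j=e^{y_j-\Lambda}$. Put $y=\Lambda+\ln|v|$, so that $y\le y_n-\ln(n/2)$. By unimodality, the sum over $j$ differs from the corresponding integral by at most $2\mathcal K(0)$. Therefore

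$$\sum_j\mathcal K(y-y_j)\ge\frac1{\pi^2}\int_0^{y_n}\mathcal K(y-y')\,y'\,dy'-C\ge y-C.$$

For the last step, note that the same integral over the whole line equals $\pi^2y$. The part with $y'<0$ is negative, and the part with $y'>y_n$ is $O(y_nn^{-1/2})=O(1)$.

Equation (C4) now gives $|w-w_*|\le C\min(1,e^{-\Lambda}/k)$. By Eq. (2),

$$\varepsilon\le C\Lambda e^{-2\Lambda}\le Cn^{5/2}e^{-2\pi\sqrt{2n}}.$$

Taking $n=\lfloor D/2\rfloor$ proves the claim. $\square$

## Appendix D: Nearest-neighbor generators with free angles

This appendix proves Theorem 2(v). The rotations of the TFIM HVA have period $\pi/2$ in each angle, so free angles add no new states. The long-range ansätze are covered by (iii). Three ansätze remain.

### 1. Combined layers

It suffices to treat the combined TFIM ansatz, since the combined Kitaev ansatz contains it. For $0\le t\le1$, consider the two-layer circuit

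$$O_j(t)=R\big(-t\,2^j(\mathbf e_0-\mathbf e_1)\big)\,R\big(t\,2^j(\mathbf e_0-\mathbf e_1)+t\theta(\mathbf e_0+\mathbf e_1)/2\big).$$

Let $k\le1$, $u=2^{j+1}\sin(k/2)\in[0.9u_j,u_j]$ and $\theta'=\theta\cos(k/2)$. Write $[\mathbf v]$ for the matrix of the cross product with $\mathbf v$. Differentiation gives

$$\dot O_j=\theta'[\mathbf v]\,O_j,\qquad\mathbf v(t)=\cos(tu)\,R_y(k/2)\hat z-\sin(tu)\,\hat y.$$

The integral $\mathbf w(t)=\int_0^t\mathbf v$ satisfies $|\mathbf w|\le\min(1,2/u)$. Integration by parts gives

$$O_j(t)-1=\theta'[\mathbf w(t)]\,O_j(t)-\theta'^2\int_0^t[\mathbf w][\mathbf v]\,O_j.$$

This proves the first bound in Eq. (9) for every $t\le1$, and also the second when $u\ge1$. When $u\le1$, the second follows from $|O_j(t)\hat z-\hat z|\le\theta'\int_0^t|\mathbf v\times\hat z|$ and $|\mathbf v\times\hat z|\le Cu$.

Inserting the second bound into the integrated differential equation yields

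$$\hat x\cdot O_j(1)\hat z=\theta'\,\hat x\cdot(\mathbf w(1)\times\hat z)+O(\theta^2\rho_j)=-\theta'\,\frac{1-\cos u}u+O(\theta^2\rho_j).$$

All the leading terms are nonpositive. For $k\in[2^{-J},1]$, one of them has $u\in[0.9,2]$. By Lemma 2, the product $O_J(1)\cdots O_0(1)$ has $a_x\le-c\theta+C\theta^2$ on this interval.

Fix $\theta$ small and append $R_z(-\pi/2)$. This gives $a_y\ge c$ at depth $O(J)$. Corollary 2 then gives $\varepsilon\le C4^{-J}$ at depth $O(J^2)$.

### 2. Kitaev HVA

Put $x=\sin k$. Pairing gates conjugated by field gates give $R_y(tx)$ for every real $t$. We view circuits made of these and field gates as functions of $x$. Multiplying all pairing angles by a constant rescales $x$ without increasing the depth. We exploit this in a recursion in the spirit of Barrington's construction [20].

For every angle $\gamma$ we construct two circuits:

- $P_n(\gamma)\approx R_y(\gamma)$ on $[2^{-n},1]$;
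- $S_n(\gamma)\approx1$ on $[0,2^{-n}]$, and $S_n(\gamma)\approx R_y(\gamma)$ on $[2^{1-n},1]$.

For $n=2$, apply Lemma 1 to the axes $\hat z$ and $R_y(x)\hat z$ with piecewise constant $\phi$. This gives both circuits with error $\delta$ at depth $O(\ln(1/\delta))$.

Given level $n\ge2$, set

$$W=S_n(\pi)\,R_z(\pi/2)\,S_n(\pi)^{-1}R_z(\pi/2),\qquad B=P_n(\gamma/2).$$

Then $W\approx Z$ on $[0,2^{-n}]$ and $W\approx1$ on $[2^{1-n},1]$.

Let $A$ be $P_n(\gamma/2)$ or $S_n(\gamma/2)$, with $x$ replaced by $2^{n-1}x$. In both cases $A\approx B\approx R_y(\gamma/2)$ on $[2^{-n},2^{1-n}]$. By Eq. (6), $U(A,B,W)$ serves as $P_{2n-1}(\gamma)$ in the first case and as $S_{2n-1}(\gamma)$ in the second.

Each step doubles $n-1$ and uses eight circuits of the previous level, together with $O(1)$ field gates. For $n=2^l+1$, the error is thus at most $n^3\delta$ and the depth is $O(n^3\ln(1/\delta))$.

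Take the smallest such $n\ge J+1$, and $\delta=1/(2n^3)$. The circuit $R_z(\pi/2)P_n(\pi/2)$ then has $a_y\ge1/2$ for $k\in[2^{-J},1]$, at depth $O(J^3\ln J)$. Corollary 2 gives $\varepsilon\le C4^{-J}$ with $O(J^4\ln J)$ layers and $O(J)$ Ising gates.

Finally, replace each Ising gate by the product formula of order $2\nu$ with $N=\lceil2^{J/\nu}\rceil$. This changes $\mathbf n$ by $O(J4^{-J})$, and the total depth is $O(J2^{J/\nu})$. Hence

$$\liminf_{D\to\infty}\frac{\ln(1/\varepsilon_D)}{2\ln D}\ge\nu$$

for every $\nu$. With Proposition 1, this gives $\kappa=\infty$. $\square$
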